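# Exact Sampling and Finitary Coding of the Stationary Contact Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a procedure that samples the upper invariant measure of the contact process on $\mathbb Z^d$ without bias, at all sites at once. Every site follows the same rule and reads only finitely many variables of an IID field. The measure is therefore a finitary factor of an IID process. This holds in every dimension and at every supercritical infection rate, and the coding radius has moments of all orders. Coupling from the past does not apply to these dynamics, because they have two extremal equilibria. Instead we sample the driving noise jointly with a certificate that settles survival over an infinite horizon. The same method shows that the restriction of the low-temperature Ising plus phase to a coordinate hyperplane is finitary, although the phase itself is not.

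## 1 Introduction

Exact simulation seeks samples from an equilibrium law with no initialization bias. Its best known tool is coupling from the past (CFTP) [25]. Van den Berg and Steif [3] showed that on an infinite lattice CFTP can produce an entire random field from independent inputs, one per site. The rule is the same at every site, and each site reads finitely many inputs. Such a representation is called a *finitary coding*. Besides being an exact sampler, it implies concentration properties of the field [10].

CFTP runs the dynamics from all initial states until they agree, so it needs a unique equilibrium. It has been applied to high-noise Markov fields [19], to monotone models without phase coexistence [3, 20], and to ergodic probabilistic cellular automata [9]. Much less is known when equilibria coexist. The Ising plus phase on $\mathbb Z^d$ has no finitary coding below the critical temperature [3]. At very low temperature, finite windows of it can be sampled [16], and its analogue on nonamenable graphs is finitary [26].

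Our contribution concerns the supercritical contact process, the basic example of a particle system with two equilibria. Its nontrivial equilibrium $\bar\nu$ is a factor of an IID field by construction, and it dominates a product measure [22]. To our knowledge it was not known whether $\bar\nu$ is finitary, in any dimension or at any supercritical rate. We prove that it always is (Theorem 4).

The closest general criteria do not cover $\bar\nu$. Angel and Spinka [1] treat one-dimensional Markov chains with exponential return times. Spinka [27] treats unions of independent finite sets whose sizes have sufficiently large exponential moments, but $\bar\nu$ is not a field of that kind [4]. Our criterion, Proposition 5, allows dependent events and an arbitrarily small exponential rate. This is what lets us reach the critical point.

We now state the problem precisely. Write $|\cdot|$ for the sup norm and $B(x,r)$ for its balls in $\mathbb Z^d$. Each site carries recovery marks at rate 1 and arrows to each nearest neighbor at rate $\lambda$. An infection path moves forward in time, may follow arrows, and avoids recovery marks. Let $\xi^A_t$ be the set of sites reached at time $t$ from $A\times\{0\}$, and let $\tau^A$ be its extinction time. Fix $\lambda>\lambda_c(d)$. By self-duality [21], $\bar\nu$ is the law of
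$$\eta(x)=I(\tau^{x}=\infty),\qquad x\in\mathbb Z^d. \tag{1.1}$$

Let $U=(U_y:y\in\mathbb Z^d)$ be IID uniform inputs. A function of $U$ is *finitary* if it is almost surely determined by the inputs in $B(0,R)$, where $R<\infty$ and $\{R\le r\}$ is determined by the inputs in $B(0,r)$. The least such $R$ is the *coding radius*. A field is finitary if it has the law of the translates of one finitary function. Formula (1.1) is not such a coding, since no bounded region of space certifies survival.

The same obstacle arises in sampling a random walk jointly with its all-time maximum. Blanchet and Wallwater [7], building on [15, 6], overcome it as follows. They divide the future into dyadic ranges and propose a range with an explicit probability that dominates the probability of a crossing there. They accept according to the likelihood ratio, and then continue the walk conditionally on the outcome. We apply this idea at infinitely many sites simultaneously. The new difficulty is that a proposal must be detectable from every site it could affect, while the accepted events must be exactly independent.

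Section 2 defines the milestone events and states the main theorem. Section 3 samples the noise jointly with a bound on the last breakdown of a milestone. Section 4 completes the proof. Section 5 discusses the hypothesis of Section 3, and Section 6 treats percolation and the Ising model. Technical lemmas are proved in the appendix.

## 2 Construction of $\eta$ via milestone events

We use four standard estimates. There are positive constants $C,\gamma,\kappa_-,\kappa_+$ such that, for all finite $A$ and all $t\ge0$,
$$P(\tau^A<\infty)\le e^{-\gamma|A|},\tag{2.1}$$
$$P(t<\tau^0<\infty)\le Ce^{-\gamma t},\tag{2.2}$$
$$P\big(\tau^0=\infty,\ \xi^0_t\cap B(0,\kappa_-t)\ne\xi^{\mathbb Z^d}_t\cap B(0,\kappa_-t)\big)\le Ce^{-\gamma t},\tag{2.3}$$
$$P\big(\text{a path from }(0,0)\text{ leaves }B(0,\kappa_+t)\text{ by time }t\big)\le Ce^{-\gamma t}.\tag{2.4}$$
Here $|A|$ denotes cardinality. The first two are Theorem I.2.30 of [21]. The third is the coupling estimate behind the shape theorem. It is due to [14] for large $\lambda$ and holds for all $\lambda>\lambda_c$ by [5]; see [13, 17]. The fourth follows by ignoring recoveries. Below, the value of $C$ may change from line to line.

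Given integers $m$ and $L$, set
$$T=2L/\kappa_-,\qquad M=\lceil 2\kappa_+/\kappa_-\rceil .$$
Thus $\kappa_+T\le ML$, and $M$ does not depend on $m$ or $L$. Define the blocks $\Delta_i=Li+\{0,\dots,L-1\}^d$ and their enlargements $\Delta_i^+=\bigcup_{|j-i|\le M}\Delta_j$. A configuration *occupies* a block if it has at least $m$ sites there. The process *restricted* to a set uses only paths inside that set.

**Lemma 1.** For every $\varepsilon>0$ there are $m$ and $L$ with the following properties.

(a) For every $t$, the probability that $\xi_t^{\mathbb Z^d}$ occupies none of $h$ given blocks is at most $e^{-4h}$.

(b) Let $A\subset\Delta_i$ with $|A|\ge m$. With probability at least $1-\varepsilon$, the process started from $A$ and restricted to $\Delta_i^+$ occupies every $\Delta_j$ with $|j-i|\le1$ at time $T$.

*Proof.* See Appendix A. ∎

Put $Q_s=\{0,\dots,s-1\}^d$ and $a=2^{1-d(d+2)}$. A random set $\mathcal B$ is *$\delta$-sparse* if $P(S\subset\mathcal B)\le\delta^{|S|}$ for every finite $S$.

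**Lemma 2.** There is $\delta=\delta(d)>0$ such that the following holds for all $s\ge1$. Let $Z_0,\dots,Z_{4s}$ be random subsets of $Q_{2s}$, where $Z_0$ is deterministic and $|Z_0\cap Q_s|\ge as^d$. Let $\mathcal B\subset Q_{2s}\times\{0,\dots,4s-1\}$ be $\delta$-sparse. Suppose that whenever $i\in Z_n$ and $(i,n)\notin\mathcal B$, the set $Z_{n+1}$ contains every $j\in Q_{2s}$ with $|j-i|\le1$. Then
$$P\big(|Z_{4s}|<a(2s)^d\big)\le e^{-s^d}.$$

*Proof.* See Appendix B. ∎

Fix $m$ and $L$ from Lemma 1 with $\varepsilon=\delta^{(2M+1)^d}$. For an integer $s_0$ to be chosen later, and for $k\ge1$, let
$$s_k=2^ks_0,\qquad t_k=4s_kT,\qquad \rho_k=8MLs_k .$$
Set $t_0=0$. Let $\omega_{y,k}$ consist of the marks at $y$ and the arrows out of $y$ during $(t_k,t_{k+1}]$. We call $(\omega_{y,k})_y$ *layer* $k$.

Let $\xi^{x,k}$ be the process started from $x$ and restricted to $B(x,\rho_k/2)$. The milestone events are as follows.

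- **Extinction, $E_{x,k}$:** no path from $(x,0)$ leaves $B(x,\rho_k/2)$ by time $t_k$, and $\xi^{x,k}_{t_k}=\emptyset$.
- **Growth, $G_{x,k}$:** the configuration $\xi^{x,k}_{t_k}-x$ occupies at least $as_k^d$ of the blocks indexed by $Q_{s_k}$.
- **Breakdown, $F_{x,k}$:** the event $G_{x,k}\setminus G_{x,k+1}$.

The first two depend only on the layers below $k$, and the third only on the layers up to $k$. All three depend only on sites in $B(x,\rho_k)$.

**Proposition 3.** Let $c=(8ML)^{-d}$. For some $c'>0$ and all $k\ge1$,
$$P(F_{x,k}\mid\text{layers }0,\dots,k-1)\le e^{-c\rho_k^d},\tag{2.5}$$
$$P(E_{x,k}^c\cap G_{x,k}^c)\le Ce^{-c'\rho_k}.\tag{2.6}$$

*Proof.* Take $x=0$ and $s=s_k$. Condition on the layers below $k$, and suppose that $G_{0,k}$ occurs. Let $\zeta$ be the process started at time $t_k$ from $\xi^{0,k}_{t_k}$ and restricted to $B(0,\rho_k)$. This ball contains $\Delta_i^+$ for every $i\in Q_{2s}$, and $\zeta_{t_{k+1}}\subset\xi^{0,k+1}_{t_{k+1}}$.

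Let $Z_n$ be the set of $i\in Q_{2s}$ such that $\zeta$ occupies $\Delta_i$ at time $t_k+nT$. Put $(i,n)$ in $\mathcal B$ if $i\in Z_n$ and the event of Lemma 1(b) fails during the next $T$ time units, with $A=\zeta_{t_k+nT}\cap\Delta_i$.

Given the past at time $t_k+nT$, these failures have probability at most $\varepsilon$. They are independent for indices more than $2M$ apart. Among any $h$ indices, at least $h/(2M+1)^d$ lie in one residue class modulo $2M+1$. Conditioning successively on $n$ therefore shows that $\mathcal B$ is $\delta$-sparse. Since $t_{k+1}=t_k+4sT$, Lemma 2 gives (2.5).

For (2.6), note that $\kappa_+t_k\le\rho_k/2$ and that the blocks indexed by $Q_s$ lie in $B(0,\kappa_-t_k)$. Discard the three events in (2.2)–(2.4) with $t=t_k$. Then either $E_{0,k}$ occurs, or $\xi^{0,k}_{t_k}$ agrees with $\xi^{\mathbb Z^d}_{t_k}$ on those blocks. In the second case, $G_{0,k}$ fails only if at least half of the blocks are unoccupied by $\xi^{\mathbb Z^d}_{t_k}$. By Lemma 1(a), this has probability at most $2^{s^d}e^{-2s^d}\le e^{-s^d}$. ∎

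Suppose we know an integer $K_x$ such that no $F_{x,k}$ with $k>K_x$ occurs. Then a growth milestone beyond $K_x$ is followed by all later ones, and the infection survives. This suggests the following procedure.

> **Procedure 1: Milestone construction of $\eta(x)$.** At iteration $k=1,2,\dots$:
>
> **Step 1.** If $E_{x,k}$ occurs, output $0$ and stop.
>
> **Step 2.** If $G_{x,k}$ occurs and $k>K_x$, output $1$ and stop.

No such $K_x$ can be read from finitely many of the $\omega_{y,k}$. We will instead generate the noise and the $K_x$ together from other inputs. This leads to our main result, which is proved in Section 4.

**Theorem 4.** For every $d\ge1$ and $\lambda>\lambda_c(d)$, the upper invariant measure of the contact process on $\mathbb Z^d$ is a finitary factor of an IID field. The coding radius satisfies
$$P(R>r)\le C\exp\big(-c''r^{1/(2d+2)}\big)$$
for some $c''>0$. In particular, the number of inputs read by a site has finite moments of all orders.

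## 3 Sampling the noise jointly with $(K_x:x\in\mathbb Z^d)$

Nothing in this section is specific to the contact process. Let $\omega_{y,k}$, for $y\in\mathbb Z^d$ and $k\ge0$, be independent elements of standard Borel spaces, with laws depending only on $k$. We call these the *nominal* laws.

Let $\rho_k=2^k\rho$ with $\rho$ an integer. For $k\ge1$, let the $F_{x,k}$ be the translates of an event determined by $(\omega_{y,j}:|y|\le\rho_k,\ j\le k)$.

**Proposition 5.** For every $c>0$ there is $\rho_*=\rho_*(c,d)$ with the following property. Suppose that $\rho\ge\rho_*$ and that (2.5) holds almost surely for all $k\ge1$. Then a copy of $\omega$ and integers $K_x$ can be constructed from $U$, equivariantly under translations, so that:

(i) almost surely, no $F_{x,k}$ with $k>K_x$ occurs;

(ii) $P(K_x>k)\le e^{-\sqrt{\rho_k}}$ for $k\ge1$;

(iii) for each $k\ge 1$, the inputs in $B(x,C\rho_k^{d+1})$ determine an event of probability at least $1-Ce^{-\rho_k}$ on which they also determine $\min(K_x,k+1)$ and all $\omega_{y,j}$ with $j\le k$ and $|y-x|\le\rho_k$.

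In particular, every $K_x$ and every $\omega_{y,k}$ is finitary.

We split each $U_y$ into countably many independent uniforms. Every random choice below uses its own uniform, stored at the site that makes the choice. All rules refer only to relative positions, so they are equivariant.

### 3.1 Assumptions imposed on the parameter $\rho$

Define
$$\theta_k=e^{-\sqrt{\rho_k}},\qquad \Gamma_k=\exp\Big(\frac{c\rho_k^d}{2\cdot6^d}\Big),\qquad p_k=\frac{(6\rho_k+1)^d}{\Gamma_k}.$$
Choose $\rho_*$ so large that, for all $\rho\ge\rho_*$ and $k\ge1$,
$$(10^d+1)\theta_k\le1,\qquad p_k\le\exp\big(-3\cdot40^d\rho^{-1/2}\rho_k^d\big).\tag{3.1}$$
This is possible for every $c>0$, because $\rho^{-1/2}\to0$.

### 3.2 A random hierarchy of cells

A fixed dyadic partition would not be translation invariant, so we use a standard greedy construction. Give each site $y$ independent uniform labels $W_{y,k}$, $k\ge1$, and let $\mathcal H$ be the $\sigma$-field they generate.

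A *$k$-chain* is a sequence of sites with decreasing labels $W_{\cdot,k}$ and steps of length at most $6\rho_k$. For a given site,
$$P(\text{a }k\text{-chain of }n+1\text{ sites starts there})\le\frac{(13\rho_k)^{dn}}{(n+1)!}.\tag{3.2}$$
Hence the chains from any site almost surely reach only finitely many sites.

Let $N_0=\mathbb Z^d$. A point of $N_{k-1}$ belongs to $N_k$ if no point of $N_k$ with a smaller label $W_{\cdot,k}$ lies within distance $\rho_k$. This recursion terminates by (3.2). Points of $N_k$ are more than $\rho_k$ apart, so
$$|N_k\cap B(x,j\rho_k)|\le(2j)^d\qquad\text{for integers }j\ge1.\tag{3.3}$$

We call the points of $N_k$ *nodes of level $k$*, and we regard nodes of different levels as distinct. The *parent* of $w\in N_{k-1}$ is the point of $N_k\cap B(w,\rho_k)$ with the smallest label $W_{\cdot,k}$.

Let $v_k(x)$ be the level-$k$ ancestor of $x$. Then $|v_k(x)-x|\le2\rho_k$. The *cells* $\mathcal C_v=\{x:v_k(x)=v\}$, $v\in N_k$, partition $\mathbb Z^d$. If $\mathcal C_u$ meets $B(x,\rho_k)$, then $|u-x|\le3\rho_k$. So at most $6^d$ cells meet that ball, and their nodes lie within $5\rho_k$ of $v_k(x)$.

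### 3.3 Sampling independent alarms that can be excluded locally

Each node $u$ of level $k\ge1$ will receive an *alarm* $A_u$, equal to 1 with probability $p_k$. A breakdown will be possible only near an alarm.

To raise an alarm, a node needs a permission bit from every nearby node. A node can issue permissions only if each of its children has issued a special one, denoted by $*$. A single refusal therefore rules out infinitely many alarms.

> **Algorithm 1: Sampling the alarms of level $k\ge1$.**
>
> 1. For $v\in N_k$, let $O_v$ be the event that $b_{w,*}=1$ for every child $w$ of $v$, and let $o_v=\prod_w\beta_w$. If $k=1$, let $O_v$ be the sure event and $o_v=1$. Set $\beta_v=\theta_ko_v$.
> 2. Let $\mu_v$ be the law of IID $\mathrm{Ber}(\beta_v)$ bits $b_{v,u}$, indexed by $u=*$ and by $u\in N_k\cap B(v,5\rho_k)$. If $O_v$ occurs, then with probability $\mu_v(\text{not all zero})/o_v$ draw the bits from $\mu_v$ conditioned on not being all zero. In every other case set them all to zero.
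> 3. For $u\in N_k$, let $g_u=\prod\beta_v$, the product being over $v\in N_k\cap B(u,5\rho_k)$. If $b_{v,u}=1$ for all these $v$, set $A_u=1$ with probability $p_k/g_u$. In every other case set $A_u=0$.

Line 3 is the acceptance step of [7]. The event is proposed with probability $g_u$ and accepted with the ratio $p_k/g_u$. Define
$$K_x=\min\{k\ge1:\ b_{v_k(x),*}=0\}.$$

**Lemma 6.** Both ratios in Algorithm 1 are at most one. Given $\mathcal H$, the alarms of all levels are independent, and those of level $k$ are $\mathrm{Ber}(p_k)$. Property (ii) holds. If $k>K_x$, then $A_u=0$ for every level-$k$ cell $\mathcal C_u$ that meets $B(x,\rho_k)$.

*Proof.* By (3.3), a node has at most $10^d+1$ bits. Hence (3.1) gives $\mu_v(\text{not all zero})\le(10^d+1)\theta_ko_v\le o_v$.

Next, $\beta_v$ is the product of one factor $\theta_j$ for each descendant of $v$ of level $j\ge1$, including $v$ itself. The descendants lie in $B(v,2\rho_k)$. By (3.3),
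$$-\log\beta_v\le\sum_{j=1}^k\Big(\frac{4\rho_k}{\rho_j}\Big)^d\sqrt{\rho_j}\le4^d\rho_k^d\sum_{j\ge1}\rho_j^{-1/2}\le3\cdot4^d\rho^{-1/2}\rho_k^d .$$
The product $g_u$ has at most $10^d$ factors, so $g_u\ge p_k$ by (3.1).

Now condition on $\mathcal H$. Let $\mathcal I_v$ be the family consisting of $b_{v,*}$ and all bits $b_{w,u}$ with $u\ne*$, where $w$ is $v$ or a descendant of $v$. We claim that the members of $\mathcal I_v$ are independent, and that each bit of a node $w$ is $\mathrm{Ber}(\beta_w)$.

This is clear at level 1. Assume it for the children of $v$. Their families use disjoint inputs, so all members of these families are jointly independent. Thus $O_v$ has probability $o_v$ and is independent of all the bits $b_{w,u}$, $u\ne*$, below $v$. The bits of $v$ are a function of $I(O_v)$ and fresh inputs, and by line 2 their law is $\mu_v$. This proves the claim.

Distinct nodes of one level have disjoint subtrees. It follows that all bits $b_{v,u}$ with $u\neq*$, at all levels, are independent. Different alarms use different bits, and $P(A_u=1\mid\mathcal H)=g_u\cdot p_k/g_u=p_k$.

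The event $K_x>k$ requires $b_{v_k(x),*}=1$, which has conditional probability at most $\theta_k$. This gives (ii). Finally, if $k>K_x$, induction on the level shows that all bits of $v_k(x)$ vanish. Every cell meeting $B(x,\rho_k)$ needs one of these bits to raise its alarm. ∎

### 3.4 Sampling the layers given the alarms

Layer 0 is drawn directly from its nominal law. Layer $k\ge1$ is filled one cell at a time, while we monitor the conditional probabilities of breakdowns. This device is adapted from Beck's work on the local lemma [2].

A node $v\in N_k$ is treated after its *predecessors*, the nodes of $N_k\cap B(v,6\rho_k)$ with smaller labels. By (3.2), this requires only finitely many earlier steps. Any two cells meeting the same ball $B(x,\rho_k)$ are treated in the order of their labels.

Suppose that $B(x,\rho_k)$ meets $\mathcal C_v$. Hold fixed the lower layers and those cells meeting this ball whose labels are smaller than that of $v$. Let $h_{x,v}$ be the probability of $F_{x,k}$ when the remaining variables of layer $k$ have their nominal law. Let $h_{x,v}(z)$ be the same probability when, in addition, the variables in $\mathcal C_v$ are fixed at the value $z$. Define
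$$\mathcal D_v=\{z:\ h_{x,v}(z)>\Gamma_kh_{x,v}\text{ for some such }x\}.$$
The nominal mean of $h_{x,v}(\cdot)$ is $h_{x,v}$, and there are at most $(6\rho_k+1)^d$ sites $x$ to consider. By Markov's inequality, the nominal probability $\alpha_v$ of $\mathcal D_v$ satisfies $\alpha_v\le p_k<1$.

> **Algorithm 2: Sampling layer $k$ on the cell $\mathcal C_v$.**
>
> If $A_v=1$, then with probability $\alpha_v/p_k$ draw the variables in $\mathcal C_v$ from their nominal law conditioned on $\mathcal D_v$. In every other case draw them from their nominal law conditioned on $\mathcal D_v^c$.

**Lemma 7.** The output $\omega$ has the nominal product law. Almost surely, $F_{x,k}$ does not occur if $A_u=0$ for all level-$k$ cells $\mathcal C_u$ meeting $B(x,\rho_k)$.

*Proof.* Condition on $\mathcal H$. A cell depends on its predecessors and on finitely many cells of lower levels. So any finite family of cells lies in a finite family that is closed under this dependence. List that family by level, and within each level by label.

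When $v$ is reached, Lemma 6 shows that $A_v$ is independent of layer 0 and of all alarms and fresh inputs used for earlier cells. Given those cells, the new value falls in $\mathcal D_v$ with probability $p_k\cdot\alpha_v/p_k=\alpha_v$. It has the nominal conditional law on both $\mathcal D_v$ and $\mathcal D_v^c$. Hence it has the nominal law, and the first assertion follows.

For the second, list the cells meeting $B(x,\rho_k)$ by label. The lower layers have the correct law, so before the first cell is filled the probability of $F_{x,k}$ is at most $e^{-c\rho_k^d}$. A cell with no alarm multiplies this probability by at most $\Gamma_k$. After at most $6^d$ cells the probability has become the indicator of the event. Therefore
$$I(F_{x,k})\le\Gamma_k^{6^d}e^{-c\rho_k^d}=e^{-c\rho_k^d/2}<1.\qquad∎$$

**Lemma 8.** The construction satisfies property (iii).

*Proof.* See Appendix C. ∎

Lemmas 6–8 together prove Proposition 5.

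## 4 From $K_x$ to $\eta$: implementation of Procedure 1

We return to the contact process. The constant $c$ in Proposition 3 does not depend on $s_0$. We may therefore choose $s_0$ so that $\rho=8MLs_0\ge\rho_*(c,d)$. Generate $\omega$ and $(K_x)$ by Algorithms 1 and 2, and run Procedure 1 at every site.

*Proof of Theorem 4.* By Lemma 7, $\omega$ is a graphical representation of the contact process. So the field (1.1) computed from it has law $\bar\nu$, and it is an equivariant function of $U$.

If Procedure 1 stops in Step 1, then $\tau^x<\infty$. If it stops in Step 2 at iteration $k$, then (i) shows that $G_{x,j}$ occurs for every $j\ge k$, so $\tau^x=\infty$. In both cases the output is $\eta(x)$.

Fix $k\ge2$. Consider the intersection of the event in (iii), the event $\{K_0<k\}$, and the event $E_{0,k}\cup G_{0,k}$. This intersection is determined by the inputs in $B(0,C\rho_k^{d+1})$. On it the procedure stops by iteration $k$, and those inputs determine its output. By (ii), (iii) and (2.6),
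$$P(R>C\rho_k^{d+1})\le Ce^{-\rho_k}+e^{-\sqrt{\rho_{k-1}}}+Ce^{-c'\rho_k}.$$
Since $\rho_k=2^k\rho$, the stated tail bound follows. ∎

## 5 Additional considerations: sharpness and overlapping layers

### 5.1 Volume-order decay is necessary

The power $d$ in (2.5) cannot be lowered. Let $\omega_{y,k}$ be $\mathrm{Ber}(q_k)$, and let $F_{x,k}$ be the event that $\omega_{y,k}=1$ for some $y\in B(x,\rho_k)$. Suppose that an equivariant finitary $K_x<\infty$ satisfies (i).

Choose $r$ and $k_0$ so that, with probability at least $1/2$, the inputs in $B(0,r)$ certify $K_0\le k_0$. The translates of this event by $(2r+1)\mathbb Z^d$ are independent. If $k>k_0$ and $\omega_{0,k}=1$, then none of the translates centered in $B(0,\rho_k)$ occurs. Hence
$$q_k\le2^{-\lfloor\rho_k/(2r+1)\rfloor^d}.$$
So (2.5) must hold for some $c>0$ and all large $k$.

### 5.2 Events that involve two consecutive layers

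Suppose that $F_{x,k}$ depends only on layers $k-1$ and $k$ in $B(x,\rho_k/2)$. Suppose also that we have only the unconditional bound $P(F_{x,k})\le\pi_k=e^{-c\rho_k^d}$. Define
$$F'_{x,k}=\big\{P(F_{x,k+1}\mid\text{layer }k)>\sqrt{\pi_{k+1}}\big\},\qquad\tilde F_{x,k}=F'_{x,k}\cup\big(F_{x,k}\setminus F'_{x,k-1}\big).$$
The event $F'_{x,k}$ depends only on layer $k$ in $B(x,\rho_k)$. By Markov's inequality its probability is at most $\sqrt{\pi_{k+1}}$. Thus
$$P(\tilde F_{x,k}\mid\text{layers }0,\dots,k-1)\le\sqrt{\pi_{k+1}}+\sqrt{\pi_k}.$$
For large $\rho$, Proposition 5 applies to $\tilde F$ with $c/4$ in place of $c$. It yields a finitary $K_x$ such that no $F_{x,k}$ with $k>K_x+1$ occurs.

## 6 Example: sections of the infinite cluster and of the plus phase

The obstruction found in [3] disappears once one dimension is hidden.

**Theorem 9.** Let $d\ge1$. The following fields on $\mathbb Z^d$ are finitary:

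(a) the indicator that $(x,0)$ lies in the infinite cluster of Bernoulli bond percolation on $\mathbb Z^{d+1}$, for any $p>p_c$;

(b) the spin at $(x,0)$ in the plus phase of the Ising model on $\mathbb Z^{d+1}$, at any temperature below the critical one.

*Proof.* Consider the supercritical random-cluster model on $\mathbb Z^{d+1}$ with cluster weight 1 or 2. We use three known facts.

- It has exactly one infinite cluster. For weight 2, the plus phase is obtained by giving that cluster the sign $+$ and giving the finite clusters independent fair signs [18].
- It is an equivariant factor of an IID field $Y$ on $\mathbb Z^{d+1}$ whose coding radius has exponential tails. This is trivial for weight 1. For weight 2, it follows from the coding of [20] and the exponential decay of the difference between wired and free edge marginals [12].
- With probability tending to one as $L\to\infty$, the ball $B(0,L)$ contains an open path of diameter at least $L$, and any two open paths of such diameter in $B(0,2L)$ are joined within $B(0,2L)$ [24, 8].

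In the planar case, the last two facts follow from duality and subcritical exponential decay [18].

Call $z\in\mathbb Z^{d+1}$ *good* if the third property holds around $Lz$ and all edges in $B(Lz,2L)$ have coding radius at most $L$. This event is determined by $Y$ in $B(Lz,3L)$, and its probability tends to one. For large $L$, the points that are not good therefore form a $\delta$-sparse set. If $z$ and $z'$ are good and $|z-z'|\le1$, their long open paths are joined.

Let $s_k=2^ks_0$ and $n_k=4s_k$. Given $Z_0\subset Q_{s_k}$, define $Z_{n+1}$ as the set of $j\in Q_{2s_k}$ within distance 1 of some $i\in Z_n$ for which $(i,n_k+n)$ is good. Let $F_{0,k}$ be the event that $|Z_{4s_k}|<as_{k+1}^d$ for some $Z_0$ with $|Z_0|\ge as_k^d$. Let $F_{x,k}$ be its translate by $(x,0)$. Lemma 2 and a union bound give
$$P(F_{x,k})\le(2/e)^{s_k^d}.$$

For $k\ge1$, let layer $k$ consist of the variables $Y$ at heights in $(Ln_k+3L,\ Ln_{k+1}+3L]$. Let layer 0 consist of all lower variables, together with an independent fair sign for each vertex of $\mathbb Z^{d+1}$. For large $s_0$, Section 5.2 applies with $\rho_k=8Ls_k$.

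Take $k=K_x+2$ and start from $Z_0=Q_{s_k}$. No breakdown occurs from then on, so by König's lemma there is an infinite ascending path of good points. We thus know a finite set $S\subset\mathbb Z^{d+1}$ that meets the infinite cluster.

Reveal the edges in growing boxes around $S\cup\{(x,0)\}$. Each edge is a finitary function of $U$. Stop when exactly one cluster of the box both meets $S\cup\{(x,0)\}$ and touches the boundary. By uniqueness this happens almost surely, and that cluster is part of the infinite one.

This decides whether $(x,0)$ lies in the infinite cluster, which proves (a). For (b), output $+$ if it does. Otherwise its whole cluster has been revealed, and we output the sign of the lexicographically first vertex of that cluster. ∎

## 7 Conclusions

An event that depends on an infinite horizon can be certified locally, at all sites at once, if its breakdowns are exponentially rare in the volume they affect. This gives finitary codings of the stationary contact process throughout the supercritical phase, and of hyperplane sections of two models in their ordered phases. By [23], these fields are then also finitary factors of finite-valued IID fields.

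Our bounds count the inputs that are read. They do not count the arithmetic needed to evaluate the conditional probabilities in Algorithm 2. We do not know whether the coding radius in Theorem 4 can have exponential tails.

# APPENDIX

## A Proof of Lemma 1

By self-duality and (2.1),
$$P(\xi^{\mathbb Z^d}_t\cap A=\emptyset)=P(\tau^A\le t)\le e^{-\gamma|A|}.$$
If $h$ given blocks are unoccupied, each contains a set of fewer than $m$ sites outside which it is vacant. A union bound over these sets gives probability at most $q^h$, where
$$q=(L^d+1)^me^{-\gamma(L^d-m)}.$$

For (b), we may assume that $|A|=m$. Suppose that some $y\in A$ survives, and that the events in (2.3) and (2.4), centered at $y$ with $t=T$, do not occur. The paths from $y$ then stay in $\Delta_i^+$. Also, $\xi^y_T$ agrees with $\xi_T^{\mathbb Z^d}$ on $B(y,2L)$, which contains the $3^d$ blocks in question. The probability of failure is therefore at most
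$$e^{-\gamma m}+2mCe^{-\gamma T}+3^dq .$$
Choose first $m$ and then $L$ so that this is at most $\varepsilon$ and $q\le e^{-4}$. ∎

## B Proof of Lemma 2

**Many rich lines.** Let $a'=a/(2d)$. Call an axis-parallel line *rich* if it contains more than $a's$ points of $Z_0\cap Q_s$.

At most $ds^{d-1}\cdot a's=as^d/2$ points of $Z_0\cap Q_s$ lie on some line that is not rich. The remaining set $Z'$ thus has at least $as^d/2$ points. The Loomis–Whitney inequality states that $|Z'|^{d-1}$ is at most the product of the sizes of the $d$ coordinate projections of $Z'$. So in some direction the number of rich lines is at least
$$(a/2)^{(d-1)/d}s^{d-1}=2^{d+1}as^{d-1}.$$
For $d=1$, this says that the only line is rich, which holds because $Z'\ne\emptyset$.

Fix such a direction. Say that a rich line *fails* if it contains fewer than $s$ points of $Z_{4s}$. If $|Z_{4s}|<a(2s)^d$, then more than $2^das^{d-1}$ of these lines fail.

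**A witness for each failure.** We use the path argument of Lipschitz percolation [11]. Identify the part of a failing line inside $Q_{2s}$ with $J=\{1,\dots,2s\}$. Put $A=Z_0\cap J$ and $A'=J\setminus Z_{4s}$. Both sets have more than $a's$ points.

Call $(i,n)\in J\times\{0,\dots,4s\}$ *blocked* if one of the following holds:

- $(i,n)\in\mathcal B$;
- $n=0$ and $i\notin A$;
- $n=4s$ and $i\notin A'$.

Consider paths that start in the column $i=1$ and use two kinds of moves. A *right move* goes from a blocked point $(i,n)$ to $(i+1,n)$. A *left move* goes from any $(i,n)$ with $2\le i\le 2s$ to $(i-1,n\pm1)$, staying in rows $0,\dots,4s$.

Suppose that no path reaches column $2s+1$. Let $f(n)$ be the largest column reached in row $n$. Then $(f(n),n)$ is not blocked, and $|f(n+1)-f(n)|\le1$. So $f(0)\in Z_0$, and by induction $f(n)\in Z_n$ for all $n$. This contradicts $f(4s)\in A'$.

Hence some self-avoiding path reaches column $2s+1$. If it makes $l$ left moves, it makes $l+2s$ right moves, from distinct blocked points. We count how many of these points lie in $\mathcal B$.

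- If the path misses row $4s$, at least $l+|A|$ do.
- If it misses row $0$, at least $l+|A'|$ do.
- If it visits both rows, then $l\ge4s$, and at least $l-2s+|A|+|A'|\ge l/2+|A|$ do.

In every case at least $l/2+a's$ points lie in $\mathcal B$. A *witness* is a self-avoiding path with $l$ left moves and $l+2s$ right moves, together with a set $S$ of at least $l/2+a's$ starting points of its right moves. We have shown that a failing line has a witness with $S\subset\mathcal B$.

Each move has four possible descriptions. So there are at most $(4s+1)4^{2l+2s}$ witnesses with $l$ left moves. If $16\sqrt\delta\le1/2$, then for one line
$$\sum_{\text{witnesses}}\delta^{|S|}\le(4s+1)16^s\delta^{a's}\sum_{l\ge0}(16\sqrt\delta)^l\le(160\,\delta^{a'})^s .$$

**Combining the lines.** Witnesses on different parallel lines are disjoint. By sparseness, $h$ given lines all fail with probability at most $(160\,\delta^{a'})^{sh}$. There are at most $2^{s^{d-1}}$ sets of rich lines in the chosen direction. Choose $\delta$ so that also $(160\,\delta^{a'})^{2^da}\le e^{-2}$. Then
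$$P\big(|Z_{4s}|<a(2s)^d\big)\le2^{s^{d-1}}e^{-2s^d}\le e^{-s^d}.\qquad∎$$

## C Proof of Lemma 8

The *level-$j$ data* at a site are its membership in $N_j$, its level-$j$ ancestor, its variable in layer $j$, and, if it is a node of level $j$, its number $\beta$, its bits and its alarm.

Suppose that the $j$-chains encountered below have at most $n$ sites. Then the level-$j$ data at $y$ are computed as follows.

- Membership in $N_j$ is decided by following chains. It uses labels and level-$(j-1)$ data within distance $n\rho_j$.
- Ancestors, cells, bits and alarms use these memberships, inputs and lower-level data within a further distance $O(\rho_j)$.
- Algorithm 2 follows chains of predecessors for a distance at most $6n\rho_j$. At each node it uses the preceding items and the lower layers within distance $O(\rho_j)$.

So there is an absolute constant $C_0$ such that the level-$j$ data at $y$ are determined by the inputs and lower-level data in $B(y,C_0n\rho_j)$.

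Since $\sum_{j\le k}\rho_j\le2\rho_k$, all data of levels up to $k$ in $B(x,2\rho_k)$ are determined by the inputs in
$$B'=B\big(x,(2C_0n+2)\rho_k\big),$$
provided that no $j$-chain of $n+1$ sites with $j\le k$ starts in $B'$. These data include everything listed in (iii). The proviso is itself determined by the inputs within distance $6n\rho_k$ of $B'$.

Take $n=\lceil e^2(13\rho_k)^d\rceil$. By (3.2) and $n!\ge(n/e)^n$, the proviso fails with probability at most $k|B'|e^{-n}\le Ce^{-\rho_k}$. All radii involved are at most $C\rho_k^{d+1}$. ∎
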